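# The complex-valued Potts model is hard to approximate with exponential error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galanis, Goldberg and Herrera-Poyatos proved that, for $q\ge 3$ and every non-real algebraic edge interaction apart from two easy points, it is #P-hard to approximate the norm of the $q$-state Potts partition function of a planar graph within a constant factor, or its argument within $\pi/3$. We show that hardness persists almost until the problems become trivial. On planar graphs of size $n$, the norm cannot be approximated in polynomial time within a factor $2^{\varepsilon n}$, for some $\varepsilon>0$, unless $\mathsf{NP}=\mathsf{P}^{\#\mathsf P}$. Approximating the argument is #P-hard for every constant error below $\pi$. Unless the polynomial hierarchy collapses, even the error $\pi-2^{-n^{1-\varepsilon}}$ is out of reach, for every $\varepsilon>0$. For a large constant $C$, the factor $2^{Cn}$ and the error $\pi-2^{-Cn}$ can be achieved knowing only $n$. The results extend to the Ising model on general graphs and to the Tutte polynomial with complex $q$.

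## 1 Introduction

Let $G=(V,E)$ be a graph, with loops and parallel edges allowed. Its *size* is $|G|=|V|+|E|$. The partition function of the $q$-state Potts model with edge interaction $y$ is
$$Z_{\mathrm{Potts}}(G;q,y)=\sum_{\sigma:V\to\{1,\dots,q\}}y^{m(\sigma)},$$
where $m(\sigma)$ counts the edges whose ends receive the same spin. It is the case $\gamma=y-1$ of the Tutte polynomial
$$Z_{\mathrm{Tutte}}(G;q,\gamma)=\sum_{S\subseteq E}q^{k(S)}\gamma^{|S|},$$
where $k(S)$ is the number of components of $(V,S)$.

Exact evaluation was classified by Jaeger, Vertigan and Welsh [13], and on planar graphs by Vertigan [21]. Goldberg and Jerrum [9] showed that at many real points even the sign is #P-hard, and Kuperberg [15] proved #P-hardness of approximation on planar graphs in a real region. Guo and Zhang [12] recently proved NP-hardness of approximately counting planar colourings.

For non-real parameters, Goldberg and Guo [8] treated the Ising model. Galanis, Goldberg and Herrera-Poyatos [7] then proved #P-hardness on planar graphs for $q>2$ and all non-real algebraic $y$, except at $(q,y)=(3,e^{\pm2\pi i/3})$, where exact evaluation is easy. Bencs, Huijben and Regts [3] obtained hardness for many complex $q$, and Bencs, Piombi and Regts [4] did so for the reliability polynomial.

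These results for non-real parameters allow a constant factor in the norm. Disjoint unions raise this to $2^{n^{1-\varepsilon}}$ on graphs of size $n$ [7, Section 1.1]. The error allowed in the argument is below $\pi/2$. In this paper we ask how large the two errors can be.

### 1.1 Our main results

Write $\|\theta\|$ for the distance from $\theta$ to $2\pi\mathbb Z$. In the following problems, $K$ and $\rho$ may depend on the size of the input, and any output is allowed when the partition function is zero.

> **Name:** Factor-$K$-NormPlanarPotts$(q,y)$
> **Instance:** A planar graph $G$ of size $n$.
> **Output:** A rational $\hat N$ with $\hat N/K(n)\le |Z_{\mathrm{Potts}}(G;q,y)|\le K(n)\hat N$.

> **Name:** Distance-$\rho$-ArgPlanarPotts$(q,y)$
> **Instance:** A planar graph $G$ of size $n$.
> **Output:** A rational $\hat A$ with $\|\hat A-\arg Z_{\mathrm{Potts}}(G;q,y)\|\le\rho(n)$.

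For algebraic parameters there is a constant $C$ such that both problems are trivial for $K=2^{Cn}$ and $\rho=\pi-2^{-Cn}$; see Section 3.2.

In the next three theorems, $q\ge3$ is an integer, $y$ is a non-real algebraic number, and $(q,y)\ne(3,e^{\pm2\pi i/3})$. These are exactly the hard points of [7, Theorem 1].

**Theorem 1.** *There is $\varepsilon=\varepsilon(q,y)>0$ such that $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{O}$ for every oracle $O$ for* Factor-$2^{\varepsilon n}$-NormPlanarPotts$(q,y)$. *In particular, a polynomial-time algorithm for this problem implies $\mathsf{NP}=\mathsf{PH}=\mathsf P^{\#\mathsf P}$.*

This is optimal up to the value of $\varepsilon$. It says that the free energy $\frac1n\log|Z_{\mathrm{Potts}}|$ has no additive approximation scheme on planar graphs, unless the hierarchy collapses.

For positive $y$ such a scheme exists. Baker's technique [2] deletes a small fraction of the edges to leave bounded treewidth, and each deletion changes the partition function by a bounded factor (compare [10]). So the hardness in Theorem 1 comes from cancellation.

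For $\rho>\pi/2$, any two non-zero numbers have a common valid answer to the argument problem. An oracle therefore cannot tell two candidate values apart, which is what the earlier reductions ask of it. The problem is hard nevertheless.

**Theorem 2.** *For every constant $\rho\in(0,\pi)$,* Distance-$\rho$-ArgPlanarPotts$(q,y)$ *is #P-hard under deterministic polynomial-time Turing reductions.*

Equivalently, it is #P-hard to name a single arc of any fixed length that does not contain the argument. Under a stronger assumption the arc can be almost exponentially short.

**Theorem 3.** *Let $\varepsilon\in(0,1)$ and $\rho(n)=\pi-2^{-n^{1-\varepsilon}}$. If* Distance-$\rho$-ArgPlanarPotts$(q,y)$ *has a deterministic polynomial-time algorithm, then $\mathsf P^{\#\mathsf P}\subseteq\Sigma_2^p/\mathrm{poly}$ and the polynomial hierarchy collapses.*

### 1.2 Consequences for the Ising model and the Tutte polynomial

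Both problems make sense for $Z_{\mathrm{Tutte}}$, on planar or on general graphs. Call $(q,\gamma)$ *exceptional* if $(q,\gamma+1)$ is $(2,\pm i)$ or $(3,e^{\pm2\pi i/3})$.

**Theorem 4.** *Let $q\notin\{0,1\}$ and $\gamma\neq0$ be algebraic numbers, not both real, such that $(q,\gamma)$ is not exceptional. Then the conclusions of Theorems 1–3 hold for $Z_{\mathrm{Tutte}}(G;q,\gamma)$ on general graphs. They hold on planar graphs if $q\ne2$ and at least one of the following is true:*

1. *$|1+\gamma|>1$ or $|1+q/\gamma|>1$;*
2. *$|q-1|>1$ or $\operatorname{Re}q>3/2$;*
3. *$q$ is real and $q>32/27$.*

At every non-real point excluded by the first sentence, $Z_{\mathrm{Tutte}}$ can be evaluated in polynomial time [13]. Theorem 4 covers the Ising and Tutte results of [7, Theorems 3 and 4]. Conditions 1 and 2 are essentially those under which [3] proves hardness with small constant errors.

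## 2 Proof outline

Let $\mathcal G$ be either the class of planar graphs or the class of all graphs. Call $(q,\gamma)$ *$\mathcal G$-dense* if the edge weights that can be implemented by gadgets for $\mathcal G$ are dense in $\mathbb C$. Section 4 verifies density at the points of Theorem 4. Section 5 proves the following.

**Theorem 5.** *Let $q\notin\{0,1\}$ and $\gamma\neq0$ be algebraic, with $q\ne2$ if $\mathcal G$ is the class of planar graphs. If $(q,\gamma)$ is $\mathcal G$-dense, then the conclusions of Theorems 1–3 hold for $Z_{\mathrm{Tutte}}(G;q,\gamma)$ on $\mathcal G$.*

As in [9, 7, 3], we vary the weight $w$ of one edge. The partition function becomes a linear function $A\cdot(w+R)$, and computing $R$ is #P-hard. The earlier reductions locate $R$ by binary search. Our oracles are too inaccurate for that, and we use three substitutes.

**Verifying a value.** A gadget of size $O(N)$ can implement a weight to $N$ bits. Given a guess $R'$, we place $w$ at distance about $2^{-N}$ from $-R'$, with $N$ so large that the gadget makes up most of the graph. A correct guess then makes the partition function exponentially small in the size of the whole graph. This gives Theorem 1.

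**Eliminating candidates.** A disjoint union can assign equally spaced arguments to many candidates for $R$, so that any answer of the oracle refutes one of them. This leaves a list of constant size. We obtain a joint list of constant size for several instances at once, and use it to prune the deletion–contraction tree. The pruning follows work on enumerative counting and self-reducibility [6, 11]. This gives Theorem 2.

**Excluding one of exponentially many hypotheses.** Suppose we have many instances, each with two candidates. We combine them into a graph of nearly linear size whose possible arguments are exponentially dense in the circle. The oracle then refutes one combination of candidates. An advice argument in the style of Amir, Beigel and Gasarch [1] turns this into a test for a single instance. This gives Theorem 3.

## 3 Preliminaries

From now on, $q\notin\{0,1\}$ and $\gamma\ne0$ are fixed algebraic numbers. Implied constants may depend on them.

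### 3.1 Implementing weights

For a graph with edge weights $\gamma_e$, put $Z(G)=\sum_{S\subseteq E}q^{k(S)}\prod_{e\in S}\gamma_e$. All weights equal $\gamma$ unless we say otherwise. The function $Z$ is multiplicative over disjoint unions, and
$$Z(G)=Z(G\setminus e)+\gamma_eZ(G/e),$$
where contracting a loop means deleting it.

Let $H$ have distinct terminals $s,t$, and suppose that adding an edge $st$ gives a graph in $\mathcal G$. Split $Z(H)=Z_{st}(H)+Z_{s|t}(H)$ according to whether $S$ connects the terminals or not. Put $D(H)=Z_{s|t}(H)/q^2$. If $D(H)\ne0$, we call $H$ a *gadget* with *weight* $w(H)=qZ_{st}(H)/Z_{s|t}(H)$.

We use the following standard facts (see [7, Section 3.2] and [19]).

- Replacing an edge by a gadget $H$ has the same effect on $Z$ as giving the edge weight $w(H)$ and multiplying by $D(H)$. The replacement preserves membership of $\mathcal G$.
- The parallel composition of two gadgets has $D=D_1D_2$ and $1+w=(1+w_1)(1+w_2)$.
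- Their series composition has $D=D_1D_2(q+w_1+w_2)$ and, if this is non-zero, $w=w_1w_2/(q+w_1+w_2)$.

Let $H/st$ be $H$ with its terminals identified, so that $Z(H/st)=Z_{st}(H)+Z_{s|t}(H)/q$. For a gadget this gives
$$Z(H)=qD(H)(q+w(H)),\qquad Z(H/st)=qD(H)(1+w(H)).\tag{1}$$
Conversely, if $Z(H/st)\ne0$ and $R=Z(H)/Z(H/st)\ne1$, then $H$ is a gadget with
$$D(H)=\frac{(R-1)Z(H/st)}{q(q-1)},\qquad w(H)=\frac{q-R}{R-1}.\tag{2}$$

### 3.2 Computing with algebraic numbers

Let $\mathbb K=\mathbb Q(q,\gamma,\bar q,\bar\gamma,i)$. We represent an element of $\mathbb K$ by its rational coordinates in a fixed basis. Its *length* is the number of bits used. Field operations, numerical approximation and comparison of moduli take polynomial time. We also use two facts.

**(F1)** Take an integer polynomial of degree at most $n$ whose coefficients have absolute sum at most $2^n$. Its value at a fixed tuple from $\mathbb K$ has length $O(n)$. One field operation on elements of length at most $\ell$ gives length $O(\ell)$. A non-zero element of length $\ell$ has modulus between $2^{-O(\ell)}$ and $2^{O(\ell)}$; the lower bound is the upper bound applied to the inverse.

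**(F2)** There is a polynomial $p$ such that an element of length at most $\ell$ can be recovered in polynomial time from an approximation within $2^{-p(\ell)}$. To do so, find its minimal polynomial by the algorithm of Kannan, Lenstra and Lovász [14], factor it over $\mathbb K$ [16], and take the nearest root. The algorithm of [14] was brought into this subject in [7].

Fact (F1) gives the trivial algorithms mentioned in the introduction. If $|G|=n$ and $Z(G)\ne0$, then $1$ approximates $|Z(G)|$ within a factor $2^{O(n)}$. Applying (F1) to $\operatorname{Im}Z(G)$ as well shows that the argument avoids the arc $(0,2^{-C'n})$ for a constant $C'$. An angle almost opposite the middle of this arc has error at most $\pi-2^{-C'n-2}$.

### 3.3 Exact hardness and complexity classes

For algebraic $q\notin\{0,1\}$, computing $Z_{\mathrm{Tutte}}(G;q,2)$ is #P-hard [13]. If also $q\ne2$, it is #P-hard on planar graphs [21].

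Toda's theorem [20] states that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. Yap's theorem [22] states that $\Pi^p_j\subseteq\Sigma^p_j/\mathrm{poly}$ implies $\mathsf{PH}=\Sigma^p_{j+2}$.

## 4 Implementing arbitrary weights

### 4.1 Density

Let $\mathcal W$ be the closure in $\mathbb C$ of the set of gadget weights. By continuity, a gadget whose edges carry weights from $\mathcal W$ has its own weight in $\mathcal W$. Put
$$\mathcal Y=1+\mathcal W,\qquad \mathcal X=\{1+q/w:\ w\in\mathcal W\setminus\{0\}\}\cup\{1\}.$$
The edgeless gadget shows that $1\in\mathcal Y$. By parallel and series composition, $\mathcal Y$ and $\mathcal X$ are closed multiplicative semigroups. The involution $f(z)=1+q/(z-1)$ exchanges $\mathcal X\setminus\{1\}$ and $\mathcal Y\setminus\{1\}$.

The next criterion is essentially that of [3]. We include a short proof.

**Lemma 6.** *Suppose that $q$ and $\gamma$ are not both real. If $\mathcal X\cup\mathcal Y$ has an element of modulus greater than $1$, then $\mathcal W=\mathbb C$.*

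*Proof.* Both semigroups contain a non-real number. For $\mathcal Y$, use the weight $\gamma$ or, if $\gamma$ is real, the weight $\gamma^2/(q+2\gamma)$. For $\mathcal X$, use $\gamma$ or, if $q/\gamma$ is real, the weight $\gamma(\gamma+2)$. The rest of the proof is symmetric in $\mathcal X$ and $\mathcal Y$, so assume that $y_0\in\mathcal Y$ has $|y_0|>1$.

The closure $U$ of $\{y/|y|:y\in\mathcal Y\setminus\{0\}\}$ is a closed subsemigroup of the unit circle, and hence a group. It has at least three elements, so its non-negative linear combinations fill $\mathbb C$.

Let $u\in U$. Multiplying by high powers of $y_0$ whose arguments tend to $0$, we find $y_j\in\mathcal Y$ with $|y_j|\to\infty$ and $y_j/|y_j|\to u$. For $t\ge0$,
$$f(y_j)^{\lfloor t|y_j|\rfloor}\longrightarrow\exp(tq/u).$$
These limits and their products lie in $\mathcal X$. Hence $\mathcal X=\mathbb C$, and then $\mathcal Y=\mathbb C$. ∎

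**Lemma 7.** *Every point $(q,\gamma)$ as in the first sentence of Theorem 4 is dense for general graphs. It is dense for planar graphs under any of conditions 1–3.*

*Proof.* Suppose that $\mathcal W\ne\mathbb C$. By Lemma 6, $\mathcal X$ and $\mathcal Y$ lie in the closed unit disc. This already contradicts condition 1.

*The case $q=2$.* Here $|f(z)|\le1$ means $\operatorname{Re}z\le0$. Let $y=1+\gamma$, which is non-real. If $|y|<1$, then some power of $y$ differs from $1$ and has positive real part, which is impossible. So $|y|=1$, and in the same way $|f(y)|=1$. Thus $y=\pm i$, an exceptional point. From now on $q\ne2$.

*We have $0\in\mathcal Y$.* If not, no element of $\mathcal Y$ has modulus less than $1$, so $\mathcal Y$ is a closed subgroup of the circle. It is finite, since $f$ is unbounded near $1$. Its order $m$ is at least $3$.

Then $\mathcal X$ also has $m$ elements, so it is a group of roots of unity, possibly with $0$ added. Since $f$ maps the circle to a line, the points of $\mathcal X\setminus\{1\}$ are collinear. With $\omega=e^{2\pi i/3}$, this forces $m=3$ and $\mathcal X\setminus\{1\}=\{0,-1\}$ or $\{\omega,\omega^2\}$.

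The first option contradicts $|f(\omega)-1|=|f(\omega^2)-1|$. The second gives $-1=f(\omega)+f(\omega^2)=2-q$, so the point is exceptional. Hence $0\in\mathcal Y$, that is, $-1\in\mathcal W$.

*Conditions 2 and 3.* We now have $1-q\in\mathcal X$, and so $f((1-q)^2)=(q-1)/(q-2)\in\mathcal Y$. Under condition 2, one of these two numbers lies outside the unit disc. This leaves $32/27<q<2$ in condition 3. In that range, Goldberg and Jerrum [9, Lemmas 12 and 15] implement a positive weight by a series-parallel graph with edge weights $-1$. This is again a contradiction.

*General graphs.* By the cases above, we may assume that $q$ is not a positive integer. We use Sokal's clique construction [18], as [3] does for the chromatic polynomial.

Let $H'$ be obtained from $H$ by adding a $j$-clique joined to every vertex of $H$, with weight $-1$ on all new edges. Then
$$Z(H')=q(q-1)\cdots(q-j+1)\,Z_{\mathrm{Tutte}}(H;q-j,\gamma).$$
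This is clear from the Potts model for large integers $q$, and so it holds as a polynomial identity. The same identity relates $H'/st$ and $H/st$, because two parallel edges of weight $-1$ act as one.

Choose $j$ with $|1+(q-j)/\gamma|>1$. By Lemma 6, the weights $w$ of gadgets $H$ at $(q-j,\gamma)$ are dense. For $w\ne-1$, equation (1) gives
$$R=\frac{Z(H')}{Z(H'/st)}=\frac{q-j+w}{1+w}\ne1 .$$
By (2), $w(H')$ is a non-constant Möbius function of $w$. These weights are dense, so $\mathcal W=\mathbb C$. ∎

### 4.2 Gadgets of linear size

The approximate shifts of [7] have size polynomial in the number of bits of accuracy. We need linear size. We get it from a finite family of contractions, an idea due in this setting to Bezáková, Galanis, Goldberg and Štefankovič [5] and also used in [3].

**Lemma 8.** *Let $(q,\gamma)$ be $\mathcal G$-dense. There are a constant $C_1\ge1$ and a polynomial-time algorithm which, given $N\ge1$ in unary and $z\in\mathbb K$ with $|z|\le2^N$, returns a gadget $H$ with*
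$$|H|\le C_1N,\qquad |w(H)-z|\le2^{-N},$$
*together with $w(H)$ and $D(H)$.*

*Proof.* Let $B$ be the closed disc of radius $r=\min\{1,|q|\}/12$ about $0$. Fix a gadget weight $a\in B\setminus\{0\}$. For $b\in B$ put
$$\sigma(w)=\frac{aw}{q+a+w},\qquad \phi_b(w)=b+(1+b)\sigma(w).$$
The map $\phi_b$ describes series composition with $a$ followed by parallel composition with $b$. On $2B$ we have $|q+a+w|\ge3|q|/4$, and therefore $|\phi_b'|\le1/2$.

The set $\sigma(B)$ contains a disc of some rational radius $r'>0$ about $0$. Fix finitely many gadget weights $b\in B$ such that every point of $B$ is within $r'/2$ of one of them. Then each $z\in B$ equals $\phi_b(z_1)$ for one of these $b$ and some $z_1\in B$. Repeating, we compute
$$z=\phi_{b_1}\circ\dots\circ\phi_{b_N}(z_N),\qquad z_N\in B.$$
The intermediate points have polynomial length, since they are images of $z$ under products of matrices from a fixed finite set.

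Replace $z_N$ by $a$. The initial error is at most $2r$. Each map at least halves it, and the perturbed points stay in $2B$. This gives a gadget of size $O(N)$ with error at most $2^{-N}$ for any target in $B$.

For a general target, move $z$ by at most $2^{-N-1}$ so that $2^{-N-2}\le|1+z|\le2^{N+1}$. Fix two gadgets with $|1+w|$ in $(2,3)$ and in $(1/3,1/2)$ respectively. Dividing $1+z$ by $O(N)$ such factors $1+w$ brings its modulus into $[1,3]$. By compactness, one more factor from a fixed finite set of gadgets brings it into $1+B$.

Thus $1+z=y_1\cdots y_s(1+z')$ with $s=O(N)$, $z'\in B$ and $|y_1\cdots y_s|\le2^{N+2}$. Implement $z'$ within $2^{-2N-3}$ and take the parallel composition. The composition rules give $w(H)$ and $D(H)$. ∎

## 5 Hardness results

In Sections 5.1–5.4 we assume the hypotheses of Theorem 5.

### 5.1 A hard ratio

As in the reduction for negative $q$ in [7], we thicken edges so that no partition function of interest vanishes. Fix a gadget $J$ with $|1+w(J)|>2$. Let $J_\tau$ consist of $\tau$ copies of $J$ in parallel, let $W_\tau$ be its weight, and put $Z_\tau(F)=Z_{\mathrm{Tutte}}(F;q,W_\tau)$.

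**Lemma 9.** *For every $\xi\in(0,1)$ there is an integer $C_2\ge1$ such that the following hold whenever $\tau\ge C_2|F|$.*

1. *$Z_\tau(F)=q^{k(E(F))}W_\tau^{|E(F)|}(1+\zeta)$ with $|\zeta|\le\xi$.*
2. *With all edge weights equal to $W_\tau$, we have $Z_{s|t}(F)\ne0$ for all distinct vertices $s,t$.*

*Proof.* Let $n=|F|$, and note that $|W_\tau|\ge2^\tau-1$. Comparing each term with the term $S=E(F)$ gives $|\zeta|\le 2^n\max\{1,|q|\}^n/|W_\tau|$.

As a polynomial in the common edge weight, $Z_{s|t}(F)$ has a non-zero constant term and coefficients of length $O(n)$. By (F1) and Cauchy's bound, its roots have modulus at most $2^{O(n)}$. ∎

The constant $\xi$ is specified in Section 5.3. Elsewhere $\xi=1/2$ will do.

A *probe* is a triple $P=(F,e,\tau)$, where $F\in\mathcal G$, $e$ is an edge of $F$, and $\tau\ge C_2|F|$ is written in unary. Define
$$A(P)=D(J_\tau)^{|E(F)|-1}Z_\tau(F/e),\qquad R(P)=\frac{Z_\tau(F\setminus e)}{Z_\tau(F/e)}.$$
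Both numbers are non-zero and have length $O(\tau^2)$. By Lemma 9(2), $R(P)=1$ exactly when $e$ is a loop. Deletion–contraction reads
$$Z_\tau(F)=(W_\tau+R(P))\,Z_\tau(F/e).\tag{3}$$

For a gadget $H$, let $P[H]\in\mathcal G$ be obtained by replacing $e$ with $H$ and every other edge with $J_\tau$. It has size $|H|+O(\tau^2)$, and
$$Z(P[H])=D(H)\,A(P)\,\bigl(w(H)+R(P)\bigr).\tag{4}$$

> **Name:** Ratio
> **Instance:** A probe $P$ and a number promised to equal $A(P)$.
> **Output:** $R(P)$.

**Lemma 10.** Ratio *is #P-hard under a Turing reduction all of whose queries satisfy the promise.*

*Proof.* Let $G\in\mathcal G$ have edges $e_1,\dots,e_m$, and let $\tau\ge C_2|G|$. Put $G_0=G$ and $G_j=G_{j-1}/e_j$. The value $Z_\tau(G_m)$ is a known power of $q$.

From $Z_\tau(G_j)$ we obtain $A(G_{j-1},e_j,\tau)$, and one query and (3) then give $Z_\tau(G_{j-1})$. So we can compute $Z_\tau(G)$. The weights $W_\tau$ are distinct, so interpolation from $m+1$ values of $\tau$ gives $Z_{\mathrm{Tutte}}(G;q,2)$. This is #P-hard by Section 3.3. ∎

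### 5.2 The norm

**Lemma 11.** *Let $\varepsilon=1/(8C_1)$. Given an instance of* Ratio *and $R'\in\mathbb K$, one can decide whether $R'=R(P)$ in polynomial time, using one query to an oracle that approximates the norm within $2^{\varepsilon n}$.*

*Proof.* Write $R=R(P)$. By (F1) we can compute a polynomially bounded positive integer $M$ such that:

- $|R'|\le2^M$;
- $|P[H]|\le|H|+M$ for every gadget $H$;
- either $R'=R$ or $|R'-R|\ge2^{-M}$.

Let $N=4M+8$. Apply Lemma 8 to the target $-R'+2^{1-N}$. The resulting gadget satisfies
$$2^{-N}\le|w(H)+R'|\le3\cdot2^{-N}.$$
If $R'=R$, then $0<|w(H)+R|\le3\cdot2^{-N}$. Otherwise $|w(H)+R|\ge2^{-M-1}$. In both cases $Z(P[H])\ne0$, so the answer of the oracle on $P[H]$ is reliable.

This graph has size at most $2C_1N$. By (4), dividing the answer by the known number $|D(H)A(P)|$ estimates $|w(H)+R|$ within a factor $2^{N/4}$.

If $R'=R$, the estimate is at most $3\cdot2^{-3N/4}<2^{-N/2}$. Otherwise it is at least $2^{-M-1-N/4}>2^{-N/2}$. ∎

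### 5.3 The argument with constant error

Suppose that we have an oracle with error $\rho=\pi-\delta$. We may assume that $\delta$ is a rational in $(0,1)$. Set
$$L=\lceil4\pi/\delta\rceil,\qquad \Lambda_1=\lceil40L/\delta\rceil,\qquad L_1=L(2\Lambda_1^2+1)^2,$$
$$d_0=3\cdot2^LL_1,\qquad \Lambda_2=\lceil40d_0/\delta\rceil,\qquad \xi=\delta/(16d_0).$$
All of these depend only on $\delta$.

**The elimination step.** Suppose we have $L$ hypotheses, a graph $Q\in\mathcal G$ and a known angle $\beta$. Suppose that hypothesis $j$ implies
$$Z(Q)\ne0\quad\text{and}\quad\|\arg Z(Q)-\beta-2\pi j/L\|\le\delta/4 .$$
Let $\hat A$ be the oracle's answer on $Q$, and find $j$ with $\|\beta+2\pi j/L-\hat A-\pi\|\le\delta/2$. Hypothesis $j$ would make the oracle's error at least $\pi-3\delta/4$, so it is false. We do not need any of the $L$ hypotheses to be true.

The next lemma supplies suitable graphs $Q$.

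**Lemma 12.** *Let $P$ be a probe, $r>0$ a rational and $\Lambda\ge6$ an integer. Let $z_1,\dots,z_d\in\mathbb K$ have pairwise distances at least $\Lambda^2r$, and let $\theta_1,\dots,\theta_d$ be rational multiples of $\pi$. In polynomial time one can find $Q\in\mathcal G$ and a rational $\beta$ such that, for each $j$, the inequality $|R(P)-z_j|\le r$ implies*
$$Z(Q)\ne0\quad\text{and}\quad\|\arg Z(Q)-\beta-\theta_j\|\le d\,(5/\Lambda+2\xi).$$

*Proof.* Put $\varphi_j=\theta_j-\sum_{l\ne j}\arg(z_j-z_l)$. Use Lemma 8 to find gadgets $H_j$ whose weights $w_j$ are within $r$ of $-z_j+\Lambda re^{i\varphi_j}$. Let $Q$ be the disjoint union of the graphs $P[H_j]$. By (4),
$$Z(Q)=A(P)^d\prod_lD(H_l)\prod_l\bigl(w_l+R(P)\bigr).$$
By Lemma 9(1), we can compute $\beta$ within $2d\xi$ of an argument of $A(P)^d\prod_lD(H_l)$.

Suppose that $|R(P)-z_j|\le r$. Then $w_j+R(P)$ is within $2r$ of $\Lambda re^{i\varphi_j}$. For $l\ne j$, the number $w_l+R(P)$ is within $(\Lambda+2)r$ of $z_j-z_l$.

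Each relative error is at most $3/\Lambda$, so it changes the argument by at most $5/\Lambda$. The arguments of the $d$ comparison values sum to $\theta_j$. ∎

**Lemma 13.** *Using the oracle, one can compute in polynomial time a set $\mathcal L(P)\subset\mathbb K$ of at most $L_1$ numbers that contains $R(P)$.*

*Proof.* We maintain a family of closed squares from a grid of side $r$ whose union contains $R(P)$. By (F1), we can start with one square of side $2^{O(\tau^2)}$.

In each round, split every square into four. While more than $L_1$ squares remain, greedily choose $L$ of them whose centres have pairwise distances at least $\Lambda_1^2r$. This is possible because each choice rules out at most $(2\Lambda_1^2+1)^2$ squares.

Apply Lemma 12 to these centres, with $\Lambda=\Lambda_1$ and $\theta_j=2\pi j/L$. Its error bound is at most $\delta/4$. The elimination step therefore finds a square that does not contain $R(P)$, and we discard it.

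After polynomially many rounds the squares are small enough for (F2). Run that algorithm on each centre, within its polynomial time bound, and collect the outputs. ∎

A product of these lists would grow with the number of probes. The point of the next lemma is that its list has fewer entries than the number of probes it can handle.

**Lemma 14.** *Given $s\le3\cdot2^L$ probes, one can compute with the oracle, in polynomial time, a set of fewer than $2^L$ tuples that contains $(R(P_1),\dots,R(P_s))$.*

*Proof.* Start with $\mathcal T=\mathcal L(P_1)\times\dots\times\mathcal L(P_s)$, which has constant size. Encode a tuple $x$ by the 0/1 vector indexed by the pairs $(l,z)$ with $z\in\mathcal L(P_l)$ that has a $1$ exactly where $x_l=z$.

A real subspace of dimension $d$ projects injectively onto some $d$ coordinates, so it contains at most $2^d$ such vectors. Hence, if $|\mathcal T|\ge2^L$, there are tuples $x^{(1)},\dots,x^{(L)}\in\mathcal T$ whose vectors are linearly independent. We can therefore solve
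$$\sum_{l=1}^s\theta_l\bigl(x^{(j)}_l\bigr)=2\pi j/L\qquad(j=1,\dots,L)$$
for angles $\theta_l(z)$ that are rational multiples of $\pi$.

Apply Lemma 12 to each $P_l$, with the points of $\mathcal L(P_l)$, the angles $\theta_l(z)$ and $\Lambda=\Lambda_2$. By (F1), a small enough radius $r$ of polynomial length exists.

Take the disjoint union of the resulting graphs. The total error is at most $d_0(5/\Lambda_2+2\xi)\le\delta/4$. The elimination step removes a false tuple from $\mathcal T$. Repeat until $|\mathcal T|<2^L$. ∎

**Lemma 15.** *Using the oracle, one can compute $R(P)$ in polynomial time.*

*Proof.* Fix $\tau$ and omit it from the notation for probes. For distinct edges $e,e'$ of $F$, apply (3) to the edge $e'$ in both $F\setminus e$ and $F/e$. This gives
$$R(F,e)=R(F/e',e)\cdot\frac{W_\tau+R(F\setminus e,e')}{W_\tau+R(F/e,e')}.\tag{5}$$
The denominator is non-zero because $Z_\tau(F/e)\ne0$. The three probes on the right have one edge fewer than $F$.

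We describe a procedure that computes the ratios of up to $2^L$ probes, each with $m$ edges. If $m=1$, or if there are no probes, this is immediate.

Otherwise (5) produces at most $3\cdot2^L$ probes with $m-1$ edges. Lemma 14 gives a set $\mathcal T$ of fewer than $2^L$ candidates for their tuple of ratios. Choose at most $|\mathcal T|-1$ coordinates that distinguish all members of $\mathcal T$, by adding a coordinate whenever two members still agree on those chosen.

One recursive call computes the true ratios in these coordinates. They identify the true tuple, and (5) finishes the computation. There is one call at each of the $m$ levels, and all true ratios have length $O(\tau^2)$. So the running time is polynomial. ∎

### 5.4 The argument with error close to $\pi$

A *dilemma* is a tuple $X=(P,A(P),R^0,R^1)$ such that the marked edge of the probe $P$ is not a loop, $R^0$ and $R^1$ are distinct elements of $\mathbb K\setminus\{0,1\}$, and one of them equals $R(P)$. Its *answer* is the bit $h(X)$ with $R^{h(X)}=R(P)$. Let $\mathcal I_\ell$ be the set of dilemmas whose encodings have at most $\ell$ bits.

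To make $t$ dilemmas contribute angles $\pi,\pi/2,\pi/4,\dots$ separately, each to $t$ bits, would cost about $t^2$ edges. The next lemma achieves the same resolution at a cost nearly linear in $t$.

**Lemma 16.** *Fix an integer $c\ge1$ and let $t=\ell^c$. There are $T=O(\ell t)$ and a polynomial-time construction with the following properties. Its input is $X_1,\dots,X_T\in\mathcal I_\ell$ and a seed of polynomial length. It produces a graph $Q\in\mathcal G$ of size $O(t\ell^3)$ and, for any given $\mathbf b\in\{0,1\}^T$, a prediction $Z_{\mathbf b}\in\mathbb K$.*

1. *For every seed, all predictions are non-zero, and $Z(Q)=Z_{\mathbf b}$ for $\mathbf b=(h(X_1),\dots,h(X_T))$.*
2. *For some seed, every angle is within $O(\ell2^{-t})$ of the argument of some prediction.*

*Proof.* **Step 1: chains.** For a dilemma with probe $(F,e,\tau)$, let $H_X$ be $F\setminus e$ with every edge replaced by $J_\tau$, and with the ends of $e$ as terminals. Then $Z(H_X/st)=A(P)$ and $Z(H_X)=A(P)R(P)$.

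By (2), the candidate $R^b$ predicts a non-zero value of $D(H_X)$ and a weight $w^b\notin\{-1,-q\}$. Moreover $w^0\ne w^1$. By (F1) there is an integer $M=2^{O(\ell)}$, with $M\geq 2$ and depending only on $\ell$, such that $|w^b|\le M$ and
$$|q|,\ |1+w^b|,\ |q+w^b|,\ |w^0-w^1|\ \in\ [1/M,M].$$

Use Lemma 8 to obtain a gadget $S$ of size $O(\ell)$ whose weight $a$ satisfies $1/(32M^4)\le|a|\le1/(16M^4)$. Given $t$ dilemmas, let $K_t=H_{X_t}$. For $j<t$, form $K_j$ by composing $K_{j+1}$ in series with $S$, and the result in parallel with $H_{X_j}$. We call $K_1$ a *chain*.

A hypothesis $\mathbf b\in\{0,1\}^t$ predicts weights $u_j$ for the graphs $K_j$, where $u_t=w_t^{b_t}$ and
$$u_j=w_j^{b_j}+(1+w_j^{b_j})\frac{a\,u_{j+1}}{q+a+u_{j+1}}.$$

We claim that $|u_j-w_j^{b_j}|\le1/(4M)$. If this holds for $j+1$, then $|u_{j+1}|\le2M$ and $1/(2M)\le|q+a+u_{j+1}|\le4M$. So the second term has modulus at most $4M^3|a|\le1/(4M)$, which proves the claim. In particular, every hypothesis predicts a non-zero value of $D(K_1)$.

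Compare two hypotheses $\mathbf b,\mathbf b'$. If $b_j\ne b'_j$, then $|u_j-u'_j|\ge1/(2M)$. If $b_j=b'_j$ and $j<t$, then
$$|u_j-u'_j|=\frac{|1+w_j^{b_j}|\,|a|\,|q+a|\,|u_{j+1}-u'_{j+1}|}{|q+a+u_{j+1}|\,|q+a+u'_{j+1}|}\ge\lambda|u_{j+1}-u'_{j+1}|,$$
where $\lambda=1/(1024M^8)$. Hence, if the hypotheses first differ at position $j$,
$$|u_1-u'_1|\ge\lambda^j.\tag{6}$$

**Step 2: closing a chain.** Let $\Delta$ be the closed disc with centre $4M$ and radius $M$. For $z\in\Delta$, join the terminals of the chain by an edge of weight $w$, where $1+w=(1-q)/(1+z)$. We allow such ideal weights until Step 5. By (1), the partition function of the closed chain is
$$q\,(1+w)\,D(K_1)\,(u_1-z).\tag{7}$$
It is non-zero under every hypothesis, since $|u_1-z|\ge M$.

We need an estimate of the kind used to prove Marstrand's projection theorem [17]. Let $u\ne u'$ have modulus at most $2M$, and let $z$ be uniform in $\Delta$. Then for any angle $\beta$ and any $\eta>0$,
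$$\Pr\Bigl[\Bigl\|\arg\frac{u-z}{u'-z}-\beta\Bigr\|\le\eta\Bigr]=O\Bigl(\frac{M\eta}{|u-u'|}\Bigr).\tag{8}$$

To see this, let $g(z)=(u-z)/(u'-z)$. This map is injective. On $\Delta$ it satisfies $|g|\le7$ and
$$\frac{|u-u'|}{49M^2}\le|g'|\le\frac{|u-u'|}{M^2}.$$
The image of the event under $g$ lies in a strip of width $14\eta$ and has diameter at most $2|u-u'|/M$. Its area is thus at most $28\eta|u-u'|/M$. Dividing by the lower bound for $|g'|^2$ and by the area of $\Delta$ gives (8).

**Step 3: many arguments.** Choose $p=O(\ell)$ with $2^{-p}\le\lambda/2$. Take the disjoint union of $p$ closed chains, using $pt$ of the dilemmas and independent uniform points $z_1,\dots,z_p\in\Delta$. Divide the circle into $2^t$ equal cells, indexed by $\mathbb Z/2^t\mathbb Z$.

Consider two distinct hypotheses, and let $j$ be the least position at which they differ in some chain. Condition on the points of all the other chains. By (6), (7) and (8), the two predicted arguments fall in the same cell with probability $O(M2^{-t}\lambda^{-j})$. Here we use that the predictions for $D(K_1)$ do not depend on $z$.

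Two independent uniform hypotheses have a given value of $j$ with probability at most $2^{-p(j-1)}$, and are equal with probability $2^{-pt}$. So they share a cell with probability at most
$$2^{-pt}+O(M2^{-t})\sum_{j\ge1}2^{-p(j-1)}\lambda^{-j}\le 2^{O(\ell)}2^{-t}.$$

Fix $z_1,\dots,z_p$ for which this bound holds, and let $Y\subseteq\mathbb Z/2^t\mathbb Z$ be the set of occupied cells. The probability of sharing a cell is at least $1/|Y|$. So $Y$ has density at least some $\mu=2^{-O(\ell)}$ that depends only on $\ell$.

**Step 4: all arguments.** For any $Y'\subseteq\mathbb Z/2^t\mathbb Z$, averaging gives a shift $s$ such that the complement of $Y'\cup(Y'+s)$ has density at most the square of the density of the complement of $Y'$.

Apply this $r=\lceil\log_2(t/\mu)\rceil=O(\ell)$ times, starting from $Y$. The complement then has density at most $(1-\mu)^{2^r}\le e^{-t}<2^{-t}$, so it is empty. We obtain $s_1,\dots,s_r$ with
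$$Y+\{0,s_1\}+\dots+\{0,s_r\}=\mathbb Z/2^t\mathbb Z.\tag{9}$$

For each $s_j$, take one more dilemma and put $\theta=2\pi s_j/2^t$. Add its probe as a disjoint part of the graph, with unmarked edges replaced by $J_\tau$ and with the marked edge given weight
$$w=-R^0+\frac{R^1-R^0}{2e^{i\theta}-1}.$$
Then $(w+R^1)/(w+R^0)=2e^{i\theta}$. By (4), changing this dilemma's bit from $0$ to $1$ adds $\theta$ to the predicted argument. By (9), the predicted arguments now come within $2\pi2^{-t}$ of every angle. We have used $T=pt+r$ dilemmas.

**Step 5: removing ideal weights.** A seed consists of points $z_1,\dots,z_p\in\Delta\cap2^{-t}\mathbb Z[i]$ and residues $s_1,\dots,s_r$. Rounding the points of Step 3 to this grid changes each predicted argument by $O(p2^{-t})$.

For any seed, the $p+r$ ideal weights have modulus at most $2^{O(\ell)}$. They enter the predictions through the factors $q-1+(1+u_1)(1+w)$ and $w+R^b$, all of which have modulus at least $2^{-O(\ell)}$.

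Replace each ideal edge by a gadget from Lemma 8 with $N=t+O(\ell)$, so that these factors have relative error at most $2^{-t}$. The predictions stay non-zero. Apart from a common rotation due to the factors $D(H)$, their arguments move by $O(\ell2^{-t})$.

The resulting graph $Q$ has size $O(T\ell^2)+O((p+r)(t+\ell))=O(t\ell^3)$. The composition rules compute each $Z_{\mathbf b}$ in polynomial time. ∎

An *eliminator of arity $j$* is a relation $E\subseteq\mathcal I_\ell^j\times\{0,1\}^j$ in which every tuple of dilemmas is related to some bit vector, but never to its true vector of answers. The following lemma adapts the advice technique of [1] to nondeterministic machines.

**Lemma 17.** *Suppose that a nondeterministic polynomial-time machine recognises an eliminator of arity $T=\mathrm{poly}(\ell)$ on inputs from $\mathcal I_\ell$. Then there is a nondeterministic polynomial-time machine with polynomial advice which, for $X\in\mathcal I_\ell$, accepts $(X,b)$ if and only if $b=h(X)$.*

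*Proof.* Start from the given eliminator $E_T$. Suppose we have an eliminator $E_j$ of arity $j\ge1$. Say that $X$ *helps* $\mathbf X\in\mathcal I_\ell^{j-1}$ if $E_j$ relates $(\mathbf X,X)$ to a vector whose last bit is $h(X)$.

Put $U=\mathcal I_\ell^{j-1}$. While $U$ is non-empty and some $X$ helps at least a quarter of $U$, add $X$ to a set $B_j$ and delete the helped tuples from $U$. Then $|B_j|=O(j\ell)$.

If $U$ becomes empty, define $E_{j-1}$ to relate $\mathbf X$ to $\mathbf b$ when $E_j$ relates $(\mathbf X,X)$ to $(\mathbf b,h(X))$ for some $X\in B_j$. This is again an eliminator, and we continue with it.

There is no eliminator of arity $0$, so for some $j$ the process stops with $U\ne\emptyset$. Take the sets $B_{j+1},\dots,B_T$ and their answers as advice. Then $E_j$ can be recognised by guessing one member of each set and running the machine for $E_T$ once.

Each $X$ helps less than a quarter of $U$. By Chernoff's bound and a union bound over $\mathcal I_\ell$, there is a list of $O(\ell)$ tuples from $U$ such that each $X$ helps fewer than half of them. Add this list to the advice.

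Accept $(X,b)$ if, for more than half of the listed tuples $\mathbf X$, the relation $E_j$ relates $(\mathbf X,X)$ to a vector ending in $1-b$. If $b=h(X)$, every unhelped tuple qualifies, so we accept. If $b\ne h(X)$, only helped tuples qualify, so we do not. ∎

### 5.5 Proofs of our main theorems

*Proof of Theorem 5.* By Lemma 10, every language in $\mathsf P^{\#\mathsf P}$ is decided by a polynomial-time machine that makes valid queries to Ratio.

*The norm.* Simulate this machine, guessing the answer to each query and checking it by Lemma 11. Exactly the correct answers pass. So the language is in $\mathsf{NP}^O$. If $O$ is computable in polynomial time, Toda's theorem gives $\mathsf{NP}=\mathsf{PH}=\mathsf P^{\#\mathsf P}$.

*The argument with constant error.* Combine Lemmas 10 and 15.

*The argument with error $\pi-2^{-n^{1-\varepsilon}}$.* Suppose there is a polynomial-time algorithm, and fix an integer $c>3/\varepsilon$. For large $\ell$, the graphs of Lemma 16 have size $n$ with $n^{1-\varepsilon}\le t/2$. Their partition functions are non-zero, so the answer $\hat A$ of the algorithm satisfies
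$$\|\arg Z(Q)-\hat A-\pi\|\ge2^{-t/2}.$$

Given $X_1,\dots,X_T$ and $\mathbf b$, guess a seed and run the algorithm on $Q$. Compute $\|\arg Z_{\mathbf b}-\hat A-\pi\|$ within $2^{-t/2}/4$, and accept if the result is at most $2^{-t/2}/2$.

By Lemma 16(1), the true vector is never accepted. By Lemma 16(2), some vector is accepted when $\ell$ is large. So we have an eliminator, and Lemma 17 applies.

Consider a valid instance of Ratio. If its marked edge is a loop, the answer is $1$. Otherwise call $R'\in\mathbb K\setminus\{0,1\}$ a *candidate* if its length is within the known bound on the length of $R(P)$. Choose $\ell$ large enough for all dilemmas formed from $P$ and two candidates.

We claim that a candidate $R^0$ equals $R(P)$ if and only if there is no candidate $R^1\neq R^0$ for which the machine of Lemma 17 accepts $((P,A(P),R^0,R^1),1)$. If $R^0$ is correct, then all these tuples are dilemmas with answer $0$, so none is accepted. If $R^0$ is wrong, then the choice $R^1=R(P)$ is accepted.

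So answers to valid queries can be checked in $\mathsf{coNP}/\mathrm{poly}$. Now guess the answers to all queries and check each of them. The first wrong answer, if any, belongs to a valid query and is rejected. Hence $\mathsf P^{\#\mathsf P}\subseteq\Sigma_2^p/\mathrm{poly}$. The theorems of Toda and Yap give $\mathsf{PH}=\Sigma_4^p$. ∎

*Proof of Theorem 4.* Combine Lemma 7 and Theorem 5. ∎

*Proof of Theorems 1–3.* An integer $q\ge3$ has $|q-1|>1$. Apply Theorem 4 with $\gamma=y-1$. ∎

## 6 Further consequences and open problems

**Randomised algorithms.** A bounded-error randomised algorithm for the problem in Theorem 1 would also collapse the polynomial hierarchy. Amplify it by taking medians and supply good random bits as advice. This gives $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}/\mathrm{poly}$. Theorems 2 and 3 concern answers that are always correct. Some such requirement is necessary, since a uniformly random angle is correct with probability $\rho/\pi$.

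**Real parameters.** Let $q>2$ and $\gamma\in(-2,-1)$ be real algebraic numbers. By [7, Theorem 5], the weights of series-parallel gadgets are dense in $\mathbb R$. The proof of Lemma 8 then works for real targets, with intervals in place of discs. Sections 5.1 and 5.2 need no other targets, because all ratios are real. So the conclusion of Theorem 1 holds on planar graphs at these points too.

**What remains open.** The reduction in Theorem 1 is nondeterministic, and we do not know whether the factor $2^{\varepsilon n}$ is #P-hard under deterministic reductions. For the argument, there is a gap between the hard error $\pi-2^{-n^{1-\varepsilon}}$ and the trivial error $\pi-2^{-Cn}$. Finally, Theorem 4 does not cover all non-real points on planar graphs. The missing points have $|q-1|\le1$ and $\operatorname{Re}q\le3/2$. By Lemma 6 and Theorem 5, one planar gadget with $|1+w|>1$ at such a point would give all three conclusions there.
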